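\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Leav}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Search}{\textsc{Search}}
\newcommand{\fail}{\textsf{fail}}
\newcommand{\Ipick}{I_{\mathrm{pick}}}
\newcommand{\Iblock}{I_{\mathrm{block}}}

\title{A simple FPT algorithm for the temporal hybridization number of a set of binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borst, van Iersel, Jones and Kelk showed that one can decide in $O(5^k\cdot n\cdot m)$ time whether $m$ binary phylogenetic trees on $n$ leaves have temporal hybridization number at most $k$. We give a short proof of this theorem, which also improves the running time to $O(4^k\cdot(n+k)\cdot m)$. Our algorithm is deterministic and has one branching rule: a leaf is either picked at once, or blocked until one of its neighbors has been picked. We bound the size of the search tree using the probability that no blocked leaf is a source when the cherries are oriented at random.
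\end{abstract}

\section{Introduction}

When species hybridize, different genes can have different evolutionary trees. A phylogenetic network explains such a collection of trees by allowing lineages to merge at \emph{reticulations}, and one looks for a network with as few of these as possible. Since only coexisting species can hybridize, it is natural to require that the vertices of the network can be dated accordingly. This leads to temporal networks and to the \emph{temporal hybridization number} of a set of trees.

Computing this number is NP-hard for two binary trees \cite{complexity}, and so is deciding whether it is finite \cite{docker}. Humphries, Linz and Semple \cite{cherry} characterized it as the minimum weight of a \emph{cherry picking sequence}, a certain elimination order of the leaves, and obtained a fixed parameter tractable (FPT) algorithm for two trees. The main theorem of Borst, van Iersel, Jones and Kelk \cite{borst} is that, for any number $m$ of binary trees on $n$ leaves, a sequence of weight at most $k$ can be found in $O(5^k\cdot n\cdot m)$ time if one exists. We know of no later improvement or simplification. Their algorithm collects constraints saying which leaf of a cherry is picked first. It combines a two-way branching rule, a three-way branching rule and a greedy subroutine, and its analysis uses a measure that balances two counts with the coefficient $\log 2/\log 5$.

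In this paper we prove the theorem without recording any decisions about pairs of leaves. We take an arbitrary leaf that can be picked, and either pick it or block it. Correctness rests on one exchange argument and one count. The bound on the search tree rests on one identity for random orientations, together with Hall's theorem. There is no coefficient to tune, and the base of the exponent drops from $5$ to $4$.

Several ingredients come from earlier work, although we prove them all here. The exchange argument is that of \cite[Section 3]{borst}, and our bound on the number of blocked leaves parallels the bound given there on the number of constraints. The blocked leaves form a \emph{sleep set} in the sense of Godefroid \cite{godefroid}. In a similar spirit, van Iersel et al.\ \cite{treechild} eliminate redundant branches as a heuristic speed-up for tree-child networks. Our identity is a case of the deletion recurrence for the independence polynomial \cite{shearer,scottsokal}, whose connection with sink-free orientations is known \cite{anand,bencs}. Our contribution is to use this identity to measure the search for a cherry picking sequence.

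Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:alg} presents the algorithm, its correctness and its running time, and ends with the variant in which the input also prescribes constraints. Section~\ref{sec:disc} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trees}

All trees are rooted and binary, with distinctly labeled leaves. A single leaf counts as a tree. Throughout, $T$ is a collection of $m$ trees with a common leaf set $\Leav(T)$, and $n$ is the number of leaves of the input. For $A\subsetneq\Leav(T)$, we obtain $T\setminus A$ by restricting each tree to the leaves outside $A$ and suppressing vertices that have only one child. Deleting the leaves of $A$ one at a time, in any order, gives the same result.

\subsection{Temporal networks}

A \emph{network} is an acyclic digraph with a single root and with labeled leaves of in-degree one. Every other vertex either has in-degree one and out-degree at least two, or is a \emph{reticulation}, with in-degree at least two and out-degree one. A network \emph{displays} $T$ if it contains a subdivision of each tree of $T$, with the same leaf labels. It is \emph{temporal} if every non-leaf vertex has a child that is not a reticulation, and the vertices can be given times that stay constant along arcs entering reticulations and strictly increase along all other arcs.

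For a network $\N$, let $r(\N)$ be the sum of $d^-(v)-1$ over its non-root vertices $v$, where $d^-$ denotes in-degree. The \emph{temporal hybridization number} $h_t(T)$ is the least $r(\N)$ over all temporal networks $\N$ displaying $T$, or $\infty$ if there are none.

\medskip
\noindent\textbf{Temporal hybridization}\\
\textbf{Instance}: Trees $T$ on a common leaf set and an integer $k\ge 0$.\\
\textbf{Question}: Does $h_t(T)\le k$ hold?

\subsection{Cherry picking sequences}

Two leaves with the same parent in a tree form a \emph{cherry}, and each is the \emph{partner} of the other in that tree.

\begin{defn}
The \emph{cherry graph} of $T$ is the simple graph on $\Leav(T)$ whose edges are the pairs that form a cherry in at least one tree. We write $N_T(x)$ for the set of \emph{neighbors} of $x$ in this graph, and $H(T)$ for the set of leaves that have a partner in every tree. The \emph{weight} of $x\in H(T)$ is $w_T(x)=|N_T(x)|-1$.
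\end{defn}

\begin{defn}
Let $s=(s_1,\dots,s_\ell)$ be an ordering of $\Leav(T)$, and put $T_i=T\setminus\{s_1,\dots,s_{i-1}\}$. We call $s$ a \emph{cherry picking sequence} (CPS) for $T$ if $s_i\in H(T_i)$ for all $i<\ell$. Its \emph{weight} is $\sum_{i<\ell}w_{T_i}(s_i)$.
\end{defn}

For $i<\ell$, the partners, neighbors and weight of $s_i$ \emph{when it is picked} are those it has in $T_i$. The following characterization, which is also the starting point of \cite{borst}, serves only to translate our result from sequences to networks.

\begin{thm}[{\cite[Theorems 1 and 2]{cherry}}]\label{thm:hls}
Some temporal network displays $T$ if and only if $T$ has a CPS. In that case $h_t(T)$ is the minimum weight of a CPS for $T$.
\end{thm}

The network is built from the sequence by inserting the leaves in reverse order, attaching each to the pendant arcs of the neighbors it has when it is picked.

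\section{Algorithm for finding cherry picking sequences of binary trees}\label{sec:alg}

Consider a leaf $x\in H(T)$. If a CPS picks $x$ before all its neighbors, then $x$ may as well be picked first. Otherwise $x$ has to wait for a neighbor, and we record this without guessing which neighbor it is. Both cases use the fact that a cherry survives until one of its own leaves is deleted, which we state as follows.

\begin{obs}\label{obs:survive}
Let $x\in H(T)$, and let $A$ be a set of leaves disjoint from $N_T(x)\cup\{x\}$. Then deleting $A$ does not change the partner of $x$ in any tree. In particular, $x\in H(T\setminus A)$ and $N_{T\setminus A}(x)=N_T(x)$.
\end{obs}

\begin{defn}
A \emph{state} is a triple $I=(T,k,B)$, where $k$ is an integer and $B\subseteq H(T)$ is a set of leaves of positive weight, called \emph{blocked}. A \emph{solution} of $I$ is a CPS for $T$ of weight at most $k$ in which every $b\in B$ comes after at least one element of $N_T(b)$. For a chosen leaf $x\in H(T)\setminus B$, define
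\begin{align*}
\Ipick&=\bigl(T\setminus\{x\},\ k-w_T(x),\ B\setminus N_T(x)\bigr),\\
\Iblock&=\bigl(T,\ k,\ B\cup\{x\}\bigr)\qquad\text{(only if $w_T(x)\ge1$).}
\end{align*}
\end{defn}

Both triples are states, the first by Observation~\ref{obs:survive}. The solutions of $(T,k,\emptyset)$ are all the cherry picking sequences of weight at most $k$. Leaves of weight zero do not interact with $B$:

\begin{obs}\label{obs:zero}
If $x\in H(T)$ has a single neighbor $y$, then $\{x,y\}$ is a cherry of every tree, so $N_T(y)=\{x\}$. Hence neither $x$ nor $y$ is blocked or has a blocked neighbor.
\end{obs}

The first lemma justifies the branching.

\begin{lem}\label{lem:branch}
Suppose that $I=(T,k,B)$ has a solution, and let $x\in H(T)\setminus B$. Then $\Ipick$ has a solution, or $w_T(x)\ge1$ and $\Iblock$ has a solution.
\end{lem}
\begin{proof}
Let $s$ be a solution. If $x$ has a single neighbor $y$, then by Observation~\ref{obs:zero} exchanging $x$ and $y$ preserves every tree and maps solutions to solutions. In that case we may assume that $x$ comes before $y$. So if some neighbor of $x$ comes before $x$, then $w_T(x)\ge1$, and $s$ is a solution of $\Iblock$.

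Otherwise $x$ comes before all its neighbors. Let $s'$ be obtained from $s$ by moving $x$ to the front. We check that every leaf is picked with the same partners in $s'$ as in $s$.
\begin{itemize}
\item For $x$ itself this is Observation~\ref{obs:survive}.
\item Let $z$ come before $x$ in $s$. When $z$ is picked in $s$, the set of neighbors of $x$ is still $N_T(x)$, which does not contain $z$. So $x$ is not a neighbor of $z$ at that moment, and deleting $x$ as well does not change the partners of $z$.
\item A leaf that comes after $x$ in $s$ has the same set of predecessors in both sequences.
\end{itemize}
Thus $s'$ is a CPS with the same weight as $s$. Removing its first element gives a CPS for $T\setminus\{x\}$ of weight at most $k-w_T(x)$. Every $b\in B\setminus N_T(x)$ has the same neighbors in $T\setminus\{x\}$ as in $T$, and still comes after one of them. So we have a solution of $\Ipick$.
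\end{proof}

The second lemma tells us when to abandon a branch.

\begin{lem}\label{lem:prune}
If $(T,k,B)$ has a solution, then $|B|\le 2k$.
\end{lem}
\begin{proof}
Fix a solution, and charge each $b\in B$ to the earliest element $y$ of $N_T(b)$. Since $y$ comes before $b$, the leaf $b$ still has its original partners when $y$ is picked. As $w_T(b)\ge1$, it is then the partner of $y$ in some trees but not in all. So $y$ is picked with some weight $w\ge1$, and $b$ is one of its $w+1$ neighbors at that moment. It follows that a leaf picked with weight zero is never charged, and a leaf picked with weight $w\ge1$ is charged at most $w+1\le2w$ times. The weights sum to at most $k$.
\end{proof}

These two lemmas give Algorithm~\ref{alg:search}, in which $(x)|s$ denotes $x$ followed by $s$. The initial call is $\Search(T,k,\emptyset)$.

\begin{algorithm}[ht]
\caption{}\label{alg:search}
\begin{algorithmic}[1]
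\Procedure{Search}{$T,k,B$}
\State \textbf{if} $|B|>2k$ \textbf{then return} \fail\label{l:prune}
\State \textbf{if} $T$ has only one leaf $z$ \textbf{then return} $(z)$\label{l:done}
\State \textbf{if} $H(T)\setminus B=\emptyset$ \textbf{then return} \fail
\State choose any $x\in H(T)\setminus B$\label{l:choose}
\State $s\gets\Search(T\setminus\{x\},\ k-w_T(x),\ B\setminus N_T(x))$\label{l:pick}
\State \textbf{if} $s\ne\fail$ \textbf{then return} $(x)|s$\label{l:prepend}
\State \textbf{if} $w_T(x)=0$ \textbf{then return} \fail
\State \textbf{return} $\Search(T,\ k,\ B\cup\{x\})$\label{l:block}
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Proof of correctness}

A call is \emph{live} if it passes line~\ref{l:prune}, that is, if $|B|\le2k$. Only live calls make subcalls. We first check that the recursion ends.

\begin{lem}\label{lem:depth}
For $k\ge0$, all live calls of $\Search(T,k,\emptyset)$ lie on the first $n+2k$ levels of its recursion tree.
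\end{lem}
\begin{proof}
The integer $|\Leav(T)|+2k-|B|$ starts at $n+2k$ and is positive in every live call. Blocking lowers it by one. Picking $x$ lowers it by $1+2w_T(x)-|B\cap N_T(x)|$. This is at least one: for $w_T(x)=0$ by Observation~\ref{obs:zero}, and otherwise because $|N_T(x)|=w_T(x)+1\le2w_T(x)$.
\end{proof}

\begin{lem}\label{lem:correct}
Any sequence returned by $\Search(T,k,B)$ is a CPS for $T$ of weight at most $k$. If the state $(T,k,B)$ has a solution, then a sequence is returned.
\end{lem}
\begin{proof}
By induction we may assume both statements for the subcalls. A sequence returned on line~\ref{l:done} has weight $0$, and $k\ge0$ because the call is live. For lines~\ref{l:prepend} and~\ref{l:block}, the first statement follows from the induction hypothesis and $x\in H(T)$.

Now suppose that there is a solution. The call is live by Lemma~\ref{lem:prune}. If there is more than one leaf, then the first leaf of the solution lies in $H(T)\setminus B$, so line~\ref{l:choose} is reached. By Lemma~\ref{lem:branch} and the induction hypothesis, a sequence is returned on line~\ref{l:prepend} or line~\ref{l:block}.
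\end{proof}

\subsection{Runtime analysis}

If $2k-|B|$ dropped in both branches, then $2^{2k-|B|}$ would bound the number of live calls on each level. It does not drop when we pick a leaf of weight one with two blocked neighbors. We repair this by replacing the factor $2^{-|B|}$ with a probability.

\begin{defn}
Orient each edge of the cherry graph of $T$ independently and uniformly at random. Let $p(T,B)$ be the probability that every leaf of $B$ has an incoming edge. The \emph{measure} of a state is
\[
\Phi(T,k,B)=4^k\,p(T,B).
\]
\end{defn}

\begin{exmp}
For the trees $((a,b),c)$ and $(a,(b,c))$, the cherry graph is the path $a,b,c$, and $H(T)=\{b\}$. The state $(T,1,\emptyset)$ has measure $4$. Picking $b$ gives measure $1$, and blocking $b$ gives measure $4\cdot\frac34=3$.
\end{exmp}

\begin{lem}\label{lem:lower}
Every live call has measure at least $1$.
\end{lem}
\begin{proof}
Blocked leaves have degree at least two in the cherry graph, and an edge has two ends. So every $S\subseteq B$ is incident with at least $|S|$ edges. By Hall's theorem \cite{hall} there are distinct edges $e_b$, for $b\in B$, with $b\in e_b$. With probability $2^{-|B|}$ every $e_b$ points to $b$. Hence $\Phi(T,k,B)\ge2^{2k-|B|}\ge1$.
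\end{proof}

\begin{lem}\label{lem:split}
The measures of the subcalls of a call sum to at most its own measure.
\end{lem}
\begin{proof}
Let $I=(T,k,B)$ be the state and $x$ the chosen leaf. Put $w=w_T(x)$ and $B'=B\setminus N_T(x)$. By Observation~\ref{obs:survive}, the leaves of $B'$ are incident with the same edges in the cherry graphs of $T$ and $T\setminus\{x\}$, and none of these edges contains $x$. In particular,
\[
\Phi(\Ipick)=4^{k-w}\,p(T,B').
\]
If $w=0$, then $B'=B$ by Observation~\ref{obs:zero}, so the only subcall has measure $\Phi(I)$.

Let $w\ge1$. We split the event that every leaf of $B$ has an incoming edge according to whether $x$ has one. The part in which it does has probability $p(T,B\cup\{x\})$. In the other part, all $w+1$ edges at $x$ point away from $x$. This provides every blocked neighbor of $x$ with an incoming edge. What remains is the condition on $B'$, which is independent of the edges at $x$. Therefore
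\[
p(T,B)=p(T,B\cup\{x\})+2^{-(w+1)}\,p(T,B').
\]
Multiplying by $4^k$ gives
\[
\Phi(I)=\Phi(\Iblock)+2^{w-1}\,\Phi(\Ipick)\ \ge\ \Phi(\Iblock)+\Phi(\Ipick).\qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $T$ consist of $m$ binary trees on the same $n$ leaves, and let $k\ge0$ be an integer. Then $\Search(T,k,\emptyset)$ returns a CPS for $T$ of weight at most $k$ if one exists, and fails otherwise. It runs in $O(4^k\cdot(n+k)\cdot m)$ time, and hence in $O(5^k\cdot n\cdot m)$ time.
\end{thm}
\begin{proof}
Correctness is Lemma~\ref{lem:correct}. The initial call has measure $4^k$. By Lemma~\ref{lem:split}, the measures on each level of the recursion tree sum to at most $4^k$. By Lemma~\ref{lem:lower}, each level therefore has at most $4^k$ live calls. Each of these makes at most two subcalls, so by Lemma~\ref{lem:depth} there are at most $1+2(n+2k)4^k$ calls in all.

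After $O(nm)$ preprocessing, a call takes $O(m)$ time apart from its subcalls. To achieve this, we keep one copy of the trees, with parent and child pointers and with pointers from each label to its $m$ leaves. For each label we store whether it is blocked and in how many trees it has a partner. We also keep $|B|$ and a doubly linked list of $H(T)\setminus B$. We find $N_T(x)$ by marking the $m$ partners of $x$. Deleting $x$ from a tree moves its partner $y$ into the place of their common parent. Among the remaining leaves, this affects only the counters of $y$ and of its new sibling. At most $m$ leaves enter or leave $B$. So a call makes $O(m)$ changes, which it undoes before returning. Sequences are returned as linked lists.

The last bound follows from $n+k\le(k+1)n$ and $(k+1)4^k=O(5^k)$.
\end{proof}

By Theorem~\ref{thm:hls}, this solves \textsc{Temporal hybridization}. If $h_t(T)$ is finite, then trying $k=0,1,2,\dots$ finds a minimum weight CPS within the same time bound with $k=h_t(T)$, because the bounds grow geometrically.

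\subsection{Constraint sets}

The theorem in \cite[Section 3]{borst} is stated for an additional input, the constraint set carried by the recursion used there. The hybridization problem only needs the empty constraint set, but we cover the general statement too.

A \emph{constraint set} on $T$ is a set $C$ of ordered pairs of neighbors. A CPS \emph{satisfies} $C$ if, for each $(a,b)\in C$, the leaf $a$ is picked with positive weight and has $b$ as a neighbor when it is picked.

\begin{thm}
Given also a constraint set $C$ on $T$, one can find a CPS of weight at most $k$ that satisfies $C$, or determine that there is none, in $O(4^k\cdot(n+k)\cdot m)$ time.
\end{thm}
\begin{proof}
Call the chosen leaf $x$ \emph{admissible} if $C$ has no pair $(a,x)$ and, when $w_T(x)=0$, also no pair $(x,b)$. If $x$ is not admissible, replace the subcall on line~\ref{l:pick} by \fail. Otherwise pass to it the pairs that do not contain $x$, which are still pairs of neighbors. On line~\ref{l:block}, pass on $C$ unchanged. Picking an admissible leaf fulfills all pairs that are dropped, and no pair can remain when one leaf is left. So every returned sequence satisfies $C$.

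Now require solutions to satisfy $C$ as well. Lemma~\ref{lem:prune} still applies, and we check the two rearrangements in the proof of Lemma~\ref{lem:branch}. Suppose that $\{x,y\}$ is a cherry of every tree. A pair of $C$ containing $x$ or $y$ would be $(x,y)$ or $(y,x)$, and $s$ could not satisfy it, because the earlier of the two leaves is picked with weight zero. So there is no such pair, and the exchange does not affect $C$. Next, moving $x$ to the front preserves the partners with which each leaf is picked, so $s'$ satisfies $C$. Hence $x$ is admissible and the rest of $s'$ satisfies the remaining pairs. As in Lemma~\ref{lem:correct}, a sequence is returned whenever there is a solution.

Lemmas~\ref{lem:depth}, \ref{lem:lower} and~\ref{lem:split} remain true when subcalls are omitted. Each leaf lies in at most $2m$ pairs, so storing the pairs in linked adjacency lists adds $O(m)$ time per call.
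\end{proof}

\section{Discussion}\label{sec:disc}

The base $4$ has a simple meaning: a leaf picked with weight $w\ge1$ fixes the direction of $w+1\le2w$ edges, so each unit of weight accounts for at most two coin tosses. Our analysis holds for every choice of $x$ on line~\ref{l:choose}. It would be interesting to know whether a careful choice gives a smaller base. We have not implemented the algorithm, so its practical performance relative to that of \cite{borst} is also open.

Borst et al.\ give two further algorithms that we have not considered here, one for networks that are close to being temporal and one for two non-binary trees. A natural question is whether blocking also simplifies these. For non-binary trees a new idea seems necessary, since there a leaf can have several partners in one tree, and its weight no longer bounds its number of neighbors.

\end{document}
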